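\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\lin}{lin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{When Are More Cyclic Majority Graphs Less Likely?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a large number of voters rank $\ell$ candidates independently and uniformly at random. Harrison-Trainor showed that the limiting density of the head-to-head margins is smaller on more cyclic margin graphs. He conjectured the same for majority graphs: of two tournaments, the one with fewer cyclic triples is the more likely outcome. We settle this conjecture for every number of candidates. It is true for $\ell\le 7$ and false for every $\ell\ge 8$. We also show that, for every $\ell$, the most likely majority graphs are exactly the linear orders. The main tool is a pair of bounds on the probability of a tournament in terms of one-dimensional integrals, one from the cut space and one from the cycle space.
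\end{abstract}

\section{Introduction}

If three voters submit the rankings $\mathsf{ABC}$, $\mathsf{BCA}$ and $\mathsf{CAB}$, then majorities prefer $\mathsf A$ to $\mathsf B$, $\mathsf B$ to $\mathsf C$, and $\mathsf C$ to $\mathsf A$. This is the Condorcet paradox. In general, let an odd number $n$ of voters rank the candidates $1,\dots,\ell$. The \emph{margin} of $i$ over $j$ is the number of voters preferring $i$ to $j$ minus the number preferring $j$ to $i$. The \emph{majority graph} is the tournament with an edge $i\to j$ when this margin is positive, and labeling the edges by their margins gives the \emph{margin graph}. We assume Impartial Culture: the ballots are independent and uniformly distributed. For a tournament $T$ on the candidates, $\Pr(T)$ is the limit as $n\to\infty$ of the probability that the majority graph is $T$.

Most earlier work concerns events such as the existence of a Condorcet winner or the transitivity of the majority graph. See Guilbaud \cite{Gu}, Niemi and Weisberg \cite{NW}, Gehrlein and Fishburn \cite{GF}, and the book \cite{Ge}. Raffaelli and Marsili \cite{RM} computed the covariance matrix of the margins and its spectrum, and Mossel showed that the probability of transitivity is $\exp(-\Theta(\ell^{5/3}))$; see \cite{Mo}.

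Harrison-Trainor \cite{HT} identified the two eigenspaces of the covariance matrix as the cycle space and the cut space, the cycle space having the smaller eigenvalue. So, among margin graphs of a given norm, the more cyclic ones have smaller limiting density. He proposed that this principle survives when the margins are forgotten.

\begin{definition}
The \emph{linearity} of a tournament $T$ with out-degrees $d_1,\dots,d_\ell$ is $\lin(T)=\sum_i d_i^2$.
\end{definition}

\noindent Up to a constant depending on $\ell$, this is $-2$ times the number of cyclic triples.

\begin{conjecture}[Harrison-Trainor \cite{HT}]\label{conj}
If $T$ and $T'$ are tournaments on $\ell$ candidates and $\lin(T)<\lin(T')$, then $\Pr(T)<\Pr(T')$.
\end{conjecture}

\noindent The conjecture is checked in \cite{HT} for $\ell\le4$ using exact formulas, and for $\ell=5$ by numerical integration in ten dimensions. We know of no later progress on it. We determine its exact range.

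\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds for $\ell$ candidates if and only if $\ell\le7$.
\end{theorem}

\noindent For $\ell\ge8$ we construct tournaments with $\lin(A_\ell)<\lin(B_\ell)$ and $\Pr(A_\ell)>\Pr(B_\ell)$. The tournament $A_\ell$ has a Condorcet winner and a Condorcet loser, and is as cyclic as possible otherwise. As $\ell$ grows, the ratio of the two probabilities is at least $\exp(0.09\ell-O(\log\ell))$. Part of the conjecture does hold in general.

\begin{theorem}\label{thm:linear}
For every $\ell$ and every tournament $T$ which is not a linear order, there is a tournament $T'$ with $\lin(T')>\lin(T)$ and $\Pr(T')>\Pr(T)$. In particular, the most likely majority graphs are exactly the linear orders.
\end{theorem}

Sections \ref{sec:prob} and \ref{sec:bounds} set up our bounds, and Section \ref{sec:linear} proves Theorem \ref{thm:linear}. Sections \ref{sec:small}--\ref{sec:large} prove Theorem \ref{thm:main} in increasing order of $\ell$. That proof uses numerical values of explicit one-dimensional integrals: finitely many for each $\ell\le21$, and three in all for $\ell\ge22$. They can be reproduced from a table of the normal distribution, and Section \ref{sec:numerics} bounds the error of the quadrature.

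\section{Probability background}\label{sec:prob}

Let $Z$ be a standard normal variable, with distribution function $\Phi$. Put
\[ f=\log\Phi,\qquad a=f'(0)=\sqrt{2/\pi},\qquad h(m,v)=\E f(m+\sqrt v\,Z).\]
Sampford \cite{Sa} proved that $-1<f''<0$ and $f'''>0$ on $\R$. Hence $h$ decreases in $v$, and $\partial_m^2h\ge-1$. P\'olya \cite{Po} proved that $4\Phi(t)\Phi(-t)\ge e^{-a^2t^2}$. So the even and odd parts of $f$ satisfy
\begin{equation}\label{eq:parts}
f_{\rm ev}(t)\ge-\log2-\tfrac12a^2t^2,\qquad f_{\rm odd}'(t)\ge a,
\end{equation}
where the second inequality is the convexity of $f'$.

We use the Brascamp--Lieb inequality \cite{BL} in Ball's form \cite{Ba}. If unit vectors $u_e\in\R^d$ and numbers $\theta_e>0$ satisfy $\sum\theta_eu_eu_e^T=I$, then for all integrable $g_e\ge0$,
\begin{equation}\label{eq:BL}
\int_{\R^d}\prod_e g_e(\langle u_e,y\rangle)^{\theta_e}\,dy\le\prod_e\Big(\int_\R g_e\Big)^{\theta_e}.
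\end{equation}

The following representation is known; see for example \cite{Mo}.

\begin{lemma}\label{lem:rep}
If $G_1,\dots,G_\ell$ are independent standard normal variables, then
\[ \Pr(T)=\E\prod_{i\to j}\Phi(G_i-G_j).\]
\end{lemma}

\begin{proof}
Let $X_{ij}=\pm1$ record whether one voter prefers $i$ to $j$. Then $\E X_{ij}X_{ik}=1/3$ for distinct $i,j,k$, and variables on disjoint pairs are independent. The variables $(G_i-G_j+Z_{ij})/\sqrt3$ have the same covariances, where the $Z_{ij}=-Z_{ji}$, $i<j$, are further independent standard normals. Apply the central limit theorem and condition on the $G_i$.
\end{proof}

Replacing $G$ by $-G$ shows that reversing all edges preserves $\Pr(T)$. It also preserves $\lin(T)$. We call the reversed tournament the \emph{dual}.

\section{Bounds from the cut and cycle spaces}\label{sec:bounds}

Let $V=\{x\in\R^\ell:\sum x_i=0\}$. For an edge $e=(i\to j)$ of $T$, write $x_e=x_i-x_j=\langle x,\partial e\rangle$. The labelings $(x_e)$ of the edges form the \emph{cut space}. The \emph{cycle space} consists of the labelings $(\lambda_e)$ with zero net flow at every vertex; equivalently, $\sum\lambda_ex_e=0$ for all $x$. On $V$ we have $\sum_e x_e^2=\ell|x|^2$.

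Put
\[ s_i=2d_i-(\ell-1),\qquad S=\sum_i s_i^2=4\lin(T)-\ell(\ell-1)^2,\qquad \Delta_e=\frac{s_i-s_j}{\ell}.\]
The labelings $(1)$ and $(\Delta_e)$ both have net flow $s_i$ out of $i$. So $(1-\Delta_e)$ lies in the cycle space, and we call it the \emph{cycle part} of $T$. Also
\begin{equation}\label{eq:moments}
\sum_e\Delta_e=\sum_e\Delta_e^2=S/\ell.
\end{equation}

Our first bound is the usual Gaussian variational bound.

\begin{lemma}\label{lem:lower}
Let $m\in V$, and let $\Gamma$ be a positive definite operator on $V$ with eigenvalues $\sigma_1,\dots,\sigma_{\ell-1}$. Then
\[ \log\Pr(T)\ge\sum_e h\big(m_e,\langle\Gamma\partial e,\partial e\rangle\big)-\frac{|m|^2}2-\frac12\sum_i(\sigma_i-1-\log\sigma_i).\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $V$, and let $\nu=\mathcal N(m,\Gamma)$. By Lemma \ref{lem:rep} and Jensen's inequality,
\[ \log\Pr(T)=\log\int e^{\sum f(x_e)}\,d\gamma\ge\int\Big(\sum_e f(x_e)-\log\frac{d\nu}{d\gamma}\Big)d\nu,\]
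and the right side is the stated expression.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $(\lambda_e)$ lie in the cycle space. Given weights $c_e>0$, let $L=\sum c_e\,\partial e\,\partial e^T$, acting on $V$. Put $v_e=\langle L^{-1}\partial e,\partial e\rangle$ and $\theta_e=c_ev_e$. Then
\[ \log\Pr(T)\le-\frac12\log\det L+\sum_eJ_e,\]
where
\[ J_e=\theta_e\log\int_\R\exp\Big(\frac{f(t)-\lambda_et-t^2/(2\ell)}{\theta_e}\Big)\frac{dt}{\sqrt{2\pi v_e}}.\]
\end{lemma}

\begin{proof}
Let $F_e(t)=\Phi(t)e^{-\lambda_et-t^2/(2\ell)}$. Since $\sum\lambda_ex_e=0$ and $\sum x_e^2=\ell|x|^2$, Lemma \ref{lem:rep} gives
\[ \Pr(T)=(2\pi)^{-(\ell-1)/2}\int_V\prod_eF_e(x_e)\,dx.\]
Substitute $x=L^{-1/2}y$. Then $x_e=\sqrt{v_e}\langle u_e,y\rangle$ for the unit vectors $u_e=L^{-1/2}\partial e/\sqrt{v_e}$. These satisfy $\sum\theta_eu_eu_e^T=I$, and so $\sum\theta_e=\ell-1$. Apply \eqref{eq:BL} with $g_e(t)=F_e(\sqrt{v_e}\,t)^{1/\theta_e}$.
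\end{proof}

We will nearly always take $c_e=1/\ell$, so that $L=I$, $v_e=2$ and $\theta_e=2/\ell$. With $X\sim\mathcal N(0,2)$, the bound becomes
\begin{equation}\label{eq:upper}
\log\Pr(T)\le\sum_e\Psi_\ell(\lambda_e),\qquad\Psi_\ell(\lambda)=\frac2\ell\log\E\,e^{\frac\ell2(f(X)-\lambda X)}.
\end{equation}

\section{Linear orders}\label{sec:linear}

The next operation is a tournament analogue of Kelmans' transformation of graphs \cite{Ke}.

\begin{lemma}\label{lem:shift}
Let $u\to v$ in $T$, and put $P=\{w:u\to w\to v\}$ and $W=\{w:v\to w\to u\}$. Suppose that $W\ne\emptyset$, and form $T'$ by reversing all edges between $W$ and $\{u,v\}$. Then $\lin(T')=\lin(T)+2|W|(|P|+1)$ and $\Pr(T')>\Pr(T)$.
\end{lemma}

\begin{proof}
Only two out-degrees change: $d_u$ rises by $|W|$ and $d_v$ falls by $|W|$. Since $d_u-d_v=1+|P|-|W|$, this gives the first claim.

In Lemma \ref{lem:rep}, condition on the $G_w$ with $w\ne u,v$, and write $x=G_u$, $y=G_v$. Each function $\rho_w(t)=\Phi(t-G_w)/\Phi(G_w-t)$ is positive and strictly increasing. Let $\alpha=\prod_{w\in P}\rho_w$ and $\beta=\prod_{w\in W}\rho_w$. For some positive symmetric function $F(x,y)$, the products belonging to $T$ and $T'$ are
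\[ F(x,y)\Phi(x-y)\alpha(x)\beta(y)\quad\text{and}\quad F(x,y)\Phi(x-y)\alpha(x)\beta(x).\]
Symmetrizing in $x$ and $y$,
\[ \Pr(T')-\Pr(T)=\tfrac12\,\E\Big[F(x,y)\big(\Phi(x-y)\alpha(x)-\Phi(y-x)\alpha(y)\big)\big(\beta(x)-\beta(y)\big)\Big].\]
The last two factors both have the sign of $x-y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
A tournament which is not a linear order contains a cyclic triple, so Lemma \ref{lem:shift} applies to it. All linear orders are equally likely by symmetry.
\end{proof}

\section{At most seven candidates}\label{sec:small}

For $\ell\le3$, Conjecture \ref{conj} follows from Theorem \ref{thm:linear}. For $\ell=4$ there are four isomorphism types: the linear order, two dual types of linearity $12$, and one type of linearity $10$. The last is the linear order $1,2,3,4$ with the edge between $1$ and $4$ reversed. Lemma \ref{lem:shift} with $u=1$, $v=2$ turns it into a tournament of linearity $12$, which settles this case.

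Now let $5\le\ell\le7$. We bound $\Pr(T)$ in terms of the out-degrees alone. The \emph{gap} of an edge $i\to j$ is $d_i-d_j$, and an \emph{upset} is an edge with negative gap. An edge $i\to j$ forces $d_i\ge1$ and $d_j\le\ell-2$, so every gap is at least $3-\ell\ge-4$. Let $N_k$ be the number of unordered pairs with $|d_i-d_j|=k$. By \eqref{eq:moments} the gaps sum to $S/2$. Hence the absolute values of the gaps of the upsets sum to
\[ D=\frac12\sum_kkN_k-\frac S4.\]
Table \ref{tab:values} lists the numbers
\[ h_k=h(0.4k,\tfrac12),\qquad\psi_k=\Psi_\ell\big(0.8(1-2k/\ell)\big).\]

\begin{table}[ht]
\centering\small
\caption{The integrals used for five, six and seven candidates.}\label{tab:values}
\medskip
\begin{tabular}{r|r|rrr|rr}
$k$&$-h_k$&$-\psi_k$, $\ell=5$&$-\psi_k$, $\ell=6$&$-\psi_k$, $\ell=7$&$-\psi'_k$&$-\psi''_k$\\\hline
$-4$&3.11700&&&0.46641&&\\
$-3$&2.36571&&0.60933&0.67341&0.55870&\\
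$-2$&1.74308&0.77141&0.80527&0.82215&0.76259&\\
$-1$&1.24096&0.93161&0.92096&0.90968&0.88912&\\
0&0.84910&0.97331&0.95061&0.93186&0.93293&\\
1&0.55508&0.88307&0.88539&0.88261&0.88584&\\
2&0.34448&0.63805&0.71092&0.75241&0.73441&0.60191\\
3&0.20160&0.19733&0.40220&0.52538&0.45451&0.45451\\
4&0.11052&$-0.51117$&$-0.08592$&0.17317&&0.27038\\
5&0.05639&&$-0.82873$&$-0.35485$&&0.04231\\
6&0.02661&&&$-1.13478$&&$-0.23920$
\end{tabular}
\end{table}

Apply Lemma \ref{lem:lower} with $m_i=s_i/5$ and $\Gamma=I/4$. An edge of gap $k$ contributes $h_k$, so an upset of gap $-k$ loses $u_k=h_k-h_{-k}$ compared with an edge of gap $k$. Let $C(D)$ be the maximum of $\sum u_{k_i}$ over partitions of $D$ into parts $k_i\le4$. Only $D\le6$ will occur. The table gives $C(D)=u_D$ for $D\le4$, and $C(D)=u_4+u_{D-4}$ for $D=5,6$. We obtain
\begin{equation}\label{eq:smalllower}
\log\Pr(T)\ge\sum_{k\ge0}N_kh_k-C(D)-\frac S{50}-\frac{\ell-1}2\Big(\log4-\frac34\Big).
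\end{equation}
Next apply \eqref{eq:upper} with $0.8$ times the cycle part. An edge of gap $k$ contributes $\psi_k$. The table shows that $\psi_k-\psi_{-k}\ge k(\psi_1-\psi_{-1})$ for $1\le k\le\ell-3$, so
\begin{equation}\label{eq:smallupper}
\log\Pr(T)\le\sum_{k\ge0}N_k\psi_k-D(\psi_1-\psi_{-1}).
\end{equation}

For three out-degree sequences with $\ell=7$ we replace \eqref{eq:smallupper} by a sharper bound. Each has a Condorcet winner $w$. Take for $\lambda$ the sum of the cycle parts of $T$ and of $T-w$, multiplied by $0.42$. In \eqref{eq:upper}, an edge of gap $k$ in $T-w$ then contributes $\psi'_k=\Psi_7(0.84-0.26k)$, and this is at most $\psi'_{|k|}$. An edge of gap $k$ out of $w$ contributes $\psi''_k=\Psi_7(0.42-0.12k)$. For the sequences $6333321$, $6433221$ and $6333330$, these terms sum to at most $-15.09$, $-14.43$ and $-13.63$ respectively.

By Landau's theorem \cite{La}, a sequence of integers with sum $\binom\ell2$ is an out-degree sequence exactly when its $j$ smallest terms sum to at least $\binom j2$ for every $j$. There are $9$, $22$ and $59$ such sequences for $\ell=5,6,7$. Table \ref{tab:small} lists them up to duality, together with the resulting bounds. For example, $5533221$ has $(N_0,\dots,N_4)=(3,6,6,4,2)$, $S=56$ and $D=5$. The right sides of \eqref{eq:smalllower} and \eqref{eq:smallupper} are then about $-15.693$ and $-15.189$.

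\begin{table}[p]
\centering\small
\caption{Intervals containing $-\log\Pr(T)$, rounded outward. A star marks the use of the sharper upper bound.}\label{tab:small}
\medskip
\begin{tabular}{c|c|lll}
$\ell$&$\lin$&\multicolumn{3}{l}{out-degree sequence and interval}\\\hline
5&20&22222 [9.73, 9.77]\\
&22&32221 [8.95, 9.06]\\
&24&33211 [8.12, 8.29]\\
&26&42211 [7.19, 7.46]\\
&28&43111 [6.30, 6.66]&42220 [6.23, 6.64]\\
&30&43210 [5.32, 5.85]\\\hline
6&39&333222 [13.77, 13.97]\\
&41&432222 [13.07, 13.29]\\
&43&433221 [12.37, 12.76]\\
&45&442221 [11.63, 11.89]&522222 [11.51, 11.70]\\
&47&443211 [10.88, 11.18]&532221 [10.77, 11.04]\\
&49&533211 [10.00, 10.32]\\
&51&444111 [9.32, 9.59]&542211 [9.22, 9.55]&533220 [9.10, 9.52]\\
&53&543111 [8.41, 8.81]&542220 [8.29, 8.78]\\
&55&543210 [7.47, 8.03]\\\hline
7&63&3333333 [19.56, 19.75]\\
&65&4333332 [19.00, 19.47]\\
&67&4433322 [18.42, 18.92]\\
&69&4443222 [17.81, 18.33]&5333322 [17.77, 18.25]\\
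&71&5433222 [17.17, 17.68]&5333331 [17.12, 17.61]\\
&73&5442222 [16.54, 17.02]&5433321 [16.50, 17.03]\\
&75&5443221 [15.87, 16.40]&5532222 [15.86, 16.35]&6333222 [15.71, 16.07]\\
&77&5533221 [15.18, 15.70]&6432222 [15.06, 15.44]&6333321$^*$ [15.09, 15.42]\\
&79&5542221 [14.52, 15.04]&5533311 [14.48, 15.02]&6433221$^*$ [14.43, 14.94]\\
&81&5543211 [13.82, 14.36]&6442221 [13.69, 14.13]&6522222 [13.69, 13.96]\\
&&6433311 [13.63, 14.11]&6333330$^*$ [13.63, 13.89]\\
&83&6443211 [12.96, 13.45]&6532221 [12.97, 13.34]&6433320 [12.76, 13.28]\\
&85&5552211 [12.40, 12.70]&6533211 [12.23, 12.66]&6443220 [12.07, 12.62]\\
&87&5553111 [11.66, 11.99]&6444111 [11.51, 11.95]&6542211 [11.52, 11.94]\\
&&6533220 [11.32, 11.89]\\
&89&6543111 [10.76, 11.24]&6542220 [10.60, 11.19]&6533310 [10.55, 11.18]\\
&91&6543210 [9.83, 10.49]
\end{tabular}
\end{table}

For each $\ell$, every interval in the table lies strictly to the right of every interval with larger linearity. This proves Conjecture \ref{conj} for $\ell\le7$. As a check, the twelve probabilities computed for $\ell=5$ in \cite{HT} all agree with our intervals.

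\section{Eight candidates}\label{sec:eight}

For $\ell\ge8$, let $A_\ell$ be any tournament in which $1$ beats everybody, $\ell$ loses to everybody, and the other $q=\ell-2$ candidates form a tournament $R$ whose out-degrees differ by at most one. The numbers $s_i$ of the vertices of $R$ are all $0$ if $q$ is odd. If $q$ is even, half are $1$ and half are $-1$.

We apply Lemma \ref{lem:lower} with $m_1=M$, $m_\ell=-M$ and $m_i=\epsilon s_i$ for $i\in R$, taking $\epsilon=0$ if $q$ is odd. Let $\Gamma$ have eigenvalue $\sigma$ on the vectors of $V$ supported on $R$, and eigenvalue $1/3$ on the two-dimensional orthogonal complement. The variance is then $2\sigma$ on the edges of $R$, it is $2/3$ on $1\to\ell$, and on the other $2q$ edges it is
\[ v=\frac{q-1}q\,\sigma+\frac{q+1}{3q}.\]
Therefore
\begin{equation}\label{eq:A}
\begin{split}
\log\Pr(A_\ell)\ge{}&\sum_{e\in R}h(m_e,2\sigma)+q\big(h(M+\epsilon,v)+h(M-\epsilon,v)\big)+h(2M,\tfrac23)\\
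&-\Big(M^2+\frac{q\epsilon^2}2+\frac{q-1}2(\sigma-1-\log\sigma)+\log3-\frac23\Big).
\end{split}
\end{equation}
For $\ell=8$ take $M=1.4$, $\epsilon=1/6$ and $\sigma=0.19$. Six edges of $R$ have $m_e=0$, six have $m_e=1/3$, and three have $m_e=-1/3$. The four terms of \eqref{eq:A} are $-11.6485$, $-1.9310$, $-0.0160$ and $-4.6021$. So
\[ \log\Pr(A_8)>-18.20.\]

Let $B_8$ have $i\to j$ for all $i<j$, except that $8\to1$ and $7\to5$. The out-degrees of $A_8$ and $B_8$ are $(7,4,4,4,3,3,3,0)$ and $(6,6,5,4,2,2,2,1)$, so
\[ \lin(A_8)=124<126=\lin(B_8).\]
To bound $\Pr(B_8)$ we use Lemma \ref{lem:upper} with the following weights and flows. Here $C$ stands for any vertex of the cycle $5\to6\to7\to5$, so each entry containing $C$ represents three edges.

\begin{center}\small
\begin{tabular}{c|rrrr||c|rrrr}
$e$&$20c_e$&$\lambda_e$&$v_e$&$J_e$&$e$&$20c_e$&$\lambda_e$&$v_e$&$J_e$\\\hline
$1\to2$&15&0.94&0.4527&$-0.6863$&$2\to8$&6&$-0.07$&0.5014&$-0.1091$\\
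$1\to3$&14&0.66&0.4301&$-0.6789$&$3\to4$&13&0.59&0.4455&$-0.6679$\\
$1\to4$&12&0.42&0.4292&$-0.5938$&$3\to C$&9&0.19&0.4717&$-0.4321$\\
$1\to C$&8&0.07&0.4517&$-0.2991$&$3\to8$&8&0.07&0.4587&$-0.2991$\\
$8\to1$&20&2.23&0.3849&$0.5083$&$4\to C$&11&0.37&0.4476&$-0.5706$\\
$2\to3$&13&0.57&0.4815&$-0.6598$&$4\to8$&10&0.25&0.4366&$-0.4814$\\
$2\to4$&11&0.35&0.4851&$-0.5555$&$C\to C$&15&0.84&0.4255&$-0.6921$\\
$2\to C$&7&0.03&0.5162&$-0.2554$&$C\to8$&14&0.66&0.4184&$-0.6791$
\end{tabular}
\end{center}

The net flow of $\lambda$ is exactly zero at each vertex. The $v_e$ are the effective resistances for the conductances $c_e$, and $\frac12\log\det L=5.2241$ to four places. The $J_e$ sum to less than $-13.007$. Hence
\[ \log\Pr(B_8)<-18.23<\log\Pr(A_8),\]
and the conjecture fails for eight candidates.

\section{Nine to twenty-one candidates}\label{sec:middle}

We first simplify \eqref{eq:A}. Put
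\[ \Lambda_j=\log(1+a^2j),\qquad b_j=-\binom j2\log2-\frac{j-1}2\Lambda_j,\]
and let $\chi=1$ if $\ell$ is even and $\chi=0$ if $\ell$ is odd.

\begin{lemma}\label{lem:A}
Let $q=\ell-2$ and $v=\frac{q-1}{q(1+a^2q)}+\frac{q+1}{3q}$. For every $M$,
\[ \log\Pr(A_\ell)\ge b_q+\frac{\chi q}{2q+3\pi}+2q\,h(M,v)+h(2M,\tfrac23)-M^2-\log3+\frac23.\]
\end{lemma}

\begin{proof}
Take $\sigma=1/(1+a^2q)$ in \eqref{eq:A}, and split $f$ into its even and odd parts on the edges of $R$. Since $\sum_{e\in R}m_e^2=q^2\epsilon^2$, \eqref{eq:parts} shows that the even part contributes at least
\[ -\binom q2\log2-\frac{a^2q}2\big(q\epsilon^2+(q-1)\sigma\big).\]
The function $m\mapsto\E f_{\rm odd}(m+\sqrt{2\sigma}Z)$ is odd and has derivative at least $a$. If $q$ is even and $\epsilon>0$, then $m_e\in\{0,\pm2\epsilon\}$ on $R$, and the value $2\epsilon$ occurs $q/2$ more times than $-2\epsilon$. So the odd part contributes at least $aq\epsilon$. Finally, $h(M+\epsilon,v)+h(M-\epsilon,v)\ge2h(M,v)-\epsilon^2$.

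The terms involving $\epsilon$ add up to $aq\epsilon-\frac12(3+a^2q)q\epsilon^2$. For even $q$ choose $\epsilon=a/(3+a^2q)$, which makes this $q/(2q+3\pi)$. The remaining terms give the stated bound.
\end{proof}

For $9\le\ell\le21$ we define $B_\ell$ from Table \ref{tab:middle}. Start with $i\to j$ for all $i<j$, and reverse every edge with $j-i\ge\ell-r$. Then reverse the edge on each listed pair, whether or not it has been reversed already. The bound for $A_\ell$ in the table is Lemma \ref{lem:A}, with $M=3/2$ for $\ell\le11$ and $M=2$ for $\ell\ge12$. The bound for $B_\ell$ is \eqref{eq:upper} with $\lambda_e=0.8(1-\Delta_e)$.

\begin{table}[ht]
\centering\small
\caption{Counterexamples for $9\le\ell\le21$.}\label{tab:middle}
\medskip
\begin{tabular}{c|c|l|cc|cc}
$\ell$&$r$&further pairs&$\lin(A_\ell)$&$\lin(B_\ell)$&$\log\Pr(A_\ell)\ge$&$\log\Pr(B_\ell)\le$\\\hline
9&1&2--8, 4--6&176&178&$-24.22$&$-24.23$\\
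10&1&2--9, 3--8, 4--6&245&247&$-30.22$&$-30.31$\\
11&2&3--9, 5--7&325&327&$-37.61$&$-38.24$\\
12&2&2--9, 3--10, 5--8&426&428&$-45.39$&$-45.80$\\
13&3&4--9&540&542&$-54.17$&$-55.12$\\
14&3&3--10, 4--11, 6--9&679&681&$-62.98$&$-64.26$\\
15&4&&833&835&$-73.3$&$-74.8$\\
16&4&4--11, 5--12&1016&1018&$-83.6$&$-85.5$\\
17&5&1--17&1216&1220&$-95.3$&$-97.4$\\
18&5&&1449&1465&$-107.1$&$-107.8$\\
19&6&1--19, 2--18&1701&1703&$-120.3$&$-123.4$\\
20&6&&1990&1994&$-133.4$&$-136.4$\\
21&7&1--21, 2--20, 3--19, 4--18&2300&2310&$-148.1$&$-151.1$
\end{tabular}
\end{table}

The closest case is $\ell=9$, and we give its details. Here $b_7=-19.6464$, $h(3/2,v)=-0.13409$ and $h(3,2/3)=-0.0106$, so Lemma \ref{lem:A} gives $-24.216$. The edges of $B_9$ contribute as follows, for a total of $-24.238$.

\begin{center}\small
\begin{tabular}{c|cccccccc}
gap&$-6$&$-4$&0&1&2&3&4&5\\
edges&1&1&5&4&12&6&3&4\\
$-\Psi_9(\lambda_e)$&0.23760&0.60770&0.90253&0.87169&0.79154&0.65484&0.44956&0.15433
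\end{tabular}
\end{center}

Every row of Table \ref{tab:middle} is a counterexample to Conjecture \ref{conj}.

\section{Twenty-two or more candidates}\label{sec:large}

Let $\ell\ge22$. We compare $A_\ell$ with a tournament whose out-degrees are not too spread out.

\begin{lemma}\label{lem:exists}
There is a tournament $B_\ell$ with $\lin(B_\ell)=\lin(A_\ell)+2$ and $\Delta_e\le3/4$ for every edge $e$.
\end{lemma}

\begin{proof}
Let $K=\lfloor3\ell/8\rfloor$, and choose $\beta\in\{K,K+1\}$ with the parity of $\ell-1$. Start from a tournament with all $|s_i|\le1$. While two vertices have the same value $s_i$ strictly inside $[\beta-2K,\beta]$, reverse the edge between them. Each step keeps all $s_i$ in this interval, so that $\Delta_e\le2K/\ell\le3/4$, and raises the linearity by exactly $2$. All linearities on $\ell$ vertices have the same parity. So it is enough to show that the process does not stop before $S$ reaches $S(A_\ell)+8$. This target is
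\begin{equation}\label{eq:SB}
2(\ell-1)^2+\chi(\ell-2)+8\le\ell(2\ell-3.5+\chi)\le2\ell^2.
\end{equation}
When the process stops, each interior value occurs at most once. Using $\sum s_i=0$,
\[ \ell\beta(2K-\beta)-S=\sum_i(\beta-s_i)(s_i-\beta+2K)\le4\sum_{j=1}^{K-1}j(K-j)=\tfrac23(K^3-K).\]
Thus $S\ge(K^2-1)(\ell-2K/3)\ge\frac34\ell(K^2-1)$. Finally $K^2-1\ge8\ell/3$. This is immediate for $\ell=22,23$, and for $K\ge9$ it follows from $3\ell\le8K+7$. So $S\ge2\ell^2$.
\end{proof}

Put $p=\ell/2$, $g(t)=f(t)+\log2-at$, and
\[ \varphi(\Delta)=\Psi_\ell(a(1-\Delta))+\log2=\frac1p\log\E\,e^{p(g(X)+a\Delta X)}.\]

\begin{lemma}\label{lem:two}
If $0<\delta\le1$ and $\Delta_e\le\delta$ for every edge of $T$, then
\[ \log\Pr(T)\le\binom\ell2\big(\varphi(0)-\log2\big)+\frac S{\ell\delta^2}\big(\varphi(\delta)-\varphi(0)\big).\]
\end{lemma}

\begin{proof}
By \eqref{eq:parts}, $g(t)\ge g(-t)$ for $t\ge0$, so $\varphi'(0)\ge0$.

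We claim that $\varphi'''\ge0$. Up to a positive factor, $\varphi'''(\Delta)$ is the third central moment of a density $\rho$ proportional to $e^{pf(t)-t^2/4-\mu t}$, for some $\mu$. Let $m$ be its mean. Since $f'''>0$, the function $\log\rho(m+y)-\log\rho(m-y)$ is convex for $y\ge0$, and it vanishes at $0$. Hence $w(y)=\rho(m+y)-\rho(m-y)$ is nonpositive up to some point $y_0$ and nonnegative after it. As $\int_0^\infty yw=0$, we get $\int_0^\infty y^3w=\int_0^\infty y(y^2-y_0^2)w\ge0$. This proves the claim.

Let $P(\Delta)=\varphi(0)+\varphi'(0)\Delta+c\Delta^2$, with $c$ chosen so that $P(\delta)=\varphi(\delta)$. The interpolation remainder is $\varphi(\Delta)-P(\Delta)=\frac16\varphi'''(\xi)\Delta^2(\Delta-\delta)$ for some $\xi$, and this is nonpositive for $\Delta\le\delta$. By \eqref{eq:moments},
\[ \sum_e\varphi(\Delta_e)\le\binom\ell2\varphi(0)+\frac S\ell\big(\varphi'(0)+c\big).\]
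Moreover $\varphi'(0)+c=(\varphi(\delta)-\varphi(0))/\delta^2-(1/\delta-1)\varphi'(0)$. Now use \eqref{eq:upper} with $\lambda_e=a(1-\Delta_e)$.
\end{proof}

\begin{lemma}\label{lem:values}
For $\ell\ge22$ we have $p\,\varphi(0)\le0.043-\Lambda_\ell/2$ and $p\,\varphi(3/4)\le0.3323p-\log4$.
\end{lemma}

\begin{proof}
We have $g(0)=g'(0)=0$ and $g''(0)=-a^2$, and $g''$ increases. So $g(t)/t^2$ increases. Also $g$ is concave, with $g(1)<-0.277$ and $g'(1)<-0.51$. Therefore $g(t)$ is at most $-a^2t^2/2$ for $t\le0$, at most $-0.277t^2$ for $0\le t\le1$, and at most $-0.277-0.51(t-1)$ for $t\ge1$. The density of $X$ is below $0.22$ on $[1,\infty)$, so
\[ \E\,e^{pg(X)}\le\frac1{2\sqrt{1+a^2\ell}}+\frac1{2\sqrt{1+0.554\ell}}+\frac{0.22\,e^{-0.277p}}{0.51p}.\]
Multiply by $\sqrt{1+a^2\ell}$. For $p\ge11$ the three terms become at most $0.5$, $0.536$ and $0.0073$, and their sum is less than $e^{0.043}$.

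The concave function $g(t)+3at/4$ has maximum about $0.33219$, attained near $t=1.266$. So $\E\exp\big(p(g(X)+3aX/4-0.3323)\big)$ decreases in $p$. At $p=11$ it lies between $0.248$ and $0.25$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Apply Lemma \ref{lem:two} to $B_\ell$ with $\delta=3/4$. By \eqref{eq:SB}, $16S/(9\ell)\le32\ell/9\le\binom\ell2$, so the coefficient of $\varphi(0)$ is nonnegative. Lemma \ref{lem:values} and \eqref{eq:SB} give
\begin{align*}
\log\Pr(B_\ell)-b_\ell&\le0.043(\ell-1)+\frac{16S}{9\ell}\Big(0.3323+\frac{\Lambda_\ell-0.086-2\log4}\ell\Big)\\
&\le1.225\ell-2.11+0.6\chi+\tfrac{32}9(\Lambda_\ell-2.85)_+.
\end{align*}

For $A_\ell$, use Lemma \ref{lem:A} with $M=2.2$. Since $q\ge20$, we have $v\le0.42$ and $q/(2q+3\pi)\ge0.4$. Also $h(2.2,0.42)>-0.035$ and $h(4.4,2/3)>-0.001$. By the convexity of $1/(x+\pi/2)$, we have $\Lambda_\ell-\Lambda_{\ell-2}\ge2/(\ell-1+\pi/2)$, and so
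\[ b_{\ell-2}-b_\ell=(2\ell-3)\log2+\Lambda_\ell+\frac{\ell-3}2(\Lambda_\ell-\Lambda_{\ell-2})\ge(2\ell-3)\log2+\Lambda_\ell+0.84.\]
Hence
\[ \log\Pr(A_\ell)-b_\ell\ge1.316\ell-6.38+0.4\chi+\Lambda_\ell.\]
Subtracting the two bounds,
\[ \log\frac{\Pr(A_\ell)}{\Pr(B_\ell)}\ge0.091\ell-4.47+\Lambda_\ell-\tfrac{32}9(\Lambda_\ell-2.85)_+.\]
If $\Lambda_\ell\le2.85$, the right side is at least $0.091\cdot22-4.47+\Lambda_{22}>0.2$. Otherwise it is at least $0.091\ell+5.66-\frac{23}9\Lambda_\ell$. The inequality $\log x\le\log18+x/18-1$ gives $\Lambda_\ell\le1.946+0.0354\ell$, so this too is positive. Thus the conjecture fails for every $\ell\ge22$, by a factor of at least $\exp(0.09\ell-O(\log\ell))$. Together with Sections \ref{sec:small}--\ref{sec:middle}, this proves Theorem \ref{thm:main}.\qed

\section{Numerical integration}\label{sec:numerics}

The numerical values above are obtained by replacing $\int F$ with $\frac12\sum_{t\in\frac12\mathbb Z}F(t)$. The terms decay like a Gaussian, and about twenty of them matter at our precision. We now bound the error of this replacement.

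For real $t$ and $y$,
\[ \Phi(t+iy)=e^{y^2/2}\,\Phi(t)\,\E\big[e^{-iyZ}\mid Z<t\big].\]
Given $Z<t$, the variable $Z$ has mean $-f'(t)$ and variance $1+f''(t)<1$. So the conditional expectation equals $e^{iyf'(t)}z$, where $|z|\le1$ and $\operatorname{Re}z\ge1-y^2/2$. It follows that $f$ extends analytically to the strip $|y|<\sqrt2$. For $|y|\le1.4$ we get
\[ |\Phi(t+iy)|\le e^{y^2/2}\Phi(t),\qquad|f(t+iy)|\le|f(t)|+1.4f'(t)+5.2.\]
By \cite[Theorem 5.1]{TW}, if $F$ is analytic and decays uniformly in the strip $|y|<y_0$, and $\int|F(t+iy)|\,dt\le H$ there, then the error is at most $2H/(e^{4\pi y_0}-1)$.

For $h(m,v)$ we have only used $m\ge-1.6$ and $0.38\le v\le2/3$. In this range $y_0=1.4$ gives an error below $10^{-5}$. Every other integrand is a multiple of $\Phi(t)^pe^{-\kappa t^2/2-\mu t}$, for which the relative error is at most
\[ \frac{2e^{(p+\kappa)y_0^2/2}}{e^{4\pi y_0}-1}.\]
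With $y_0=1.4$, this is below $3\cdot10^{-6}$ for $p+\kappa\le4$, which covers Section \ref{sec:small}. It is below $10^{-4}$ for $p+\kappa\le7.5$, which covers Section \ref{sec:eight} and $9\le\ell\le14$. With $y_0=1.1$, it is below $0.0021$ for $p+\kappa\le11.5$, which covers $15\le\ell\le21$ and Lemma \ref{lem:values}. Since $\sum\theta_e=\ell-1$, the error in Lemma \ref{lem:upper} is essentially $\ell-1$ times the relative error. All stated inequalities have been rounded outward by more than these amounts.

\end{document}
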